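\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Ion dynamics: a short proof]{A Short Proof of Global Regularity for the Ion Euler-Poisson System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ions of a plasma with Boltzmann electrons obey an Euler-Poisson system. Guo and Pausader proved that small irrotational perturbations of a constant state in $\R^3$ stay smooth and decay like $t^{-16/15}$ in $W^{k,10}$. We give a short proof of their theorem, in the same norms and for every $k\ge5$. The normal form is written as a time average of ordinary products. The inequalities of H\"older and Bernstein then replace all bilinear multiplier theory, and the resonance function is never differentiated.
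\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Result}

\subsection{The ion equation}

Electrons are so much lighter than ions that, on the time scale of the ions, they may be taken to be in thermal equilibrium. Their density is then $n_0\exp(e\phi/T_-)$, where $\phi$ is the electric potential. The density $n_+$ and velocity $v_+$ of the ions satisfy
\begin{equation*}
\begin{split}
\partial_tn_++\dv(n_+v_+)&=0,\\
n_+m_+(\partial_tv_++v_+\cdot\nabla v_+)&=-T_+\nabla n_+-en_+\nabla\phi,\\
\Delta\phi&=4\pi e\big(n_0\exp(e\phi/T_-)-n_+\big)
\end{split}
\end{equation*}
on $\R^3$. Write $n_+=n_0(1+\rho)$, and measure potential, length and velocity in the units $T_-/e$, $(T_-/4\pi e^2n_0)^{1/2}$ and $(T_+/m_+)^{1/2}$. Only the temperature ratio $b=T_-/T_+>0$ remains:
\begin{equation}\label{EP}
\begin{split}
\partial_t\rho+\dv((1+\rho)v)&=0,\\
\partial_tv+v\cdot\nabla v+\nabla\log(1+\rho)+b\nabla\phi&=0,\\
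-\Delta\phi+e^\phi-1&=\rho.
\end{split}
\end{equation}

Without the electric field, small smooth data can develop singularities (Sideris \cite{Sid}). Guo \cite{Guo} discovered that the field prevents this for irrotational flows of the electron fluid, whose linear waves are of Klein-Gordon type. For \eqref{EP} the dispersion relation is
\begin{equation*}
p(r)=rq(r),\qquad q(r)=\sqrt{1+\frac{b}{1+r^2}},\qquad r=|\xi|,
\end{equation*}
and it is nearly acoustic at both ends of the spectrum. Guo and Pausader \cite{GP} showed that small irrotational flows are global in this case too. Their norms are
\begin{equation*}
\begin{split}
\|u\|_Y&=\||\nabla|^{-1}u\|_{H^{2k+1}}+\|u\|_{W^{k+\frac{12}5,\frac{10}9}},\\
\|u\|_X&=\sup_{t\ge0}\Big(\||\nabla|^{-1}u(t)\|_{H^{2k+1}}+(1+t)^{\frac{16}{15}}\|u(t)\|_{W^{k,10}}\Big),
\end{split}
\end{equation*}
and our purpose is to give a short proof of their result.

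\begin{theorem}[Guo and Pausader]\label{Main}
Let $b>0$ and $k\ge5$. There are $\varepsilon_0,C>0$ with the following property. If $\curl v_0=0$ and $\|\rho_0\|_Y+\|v_0\|_Y\le\varepsilon\le\varepsilon_0$, then \eqref{EP} has a unique global solution $(\rho,v)\in C([0,\infty);H^{2k})$ with data $(\rho_0,v_0)$, and
\begin{equation}\label{MainBound}
\|\rho\|_X+\|v\|_X\le C\varepsilon.
\end{equation}
Consequently $\|(\rho,v)(t)\|_{L^\infty}\lesssim\varepsilon(1+t)^{-16/15}$.
\end{theorem}

The right side of \eqref{MainBound} is printed as $2\varepsilon$ in \cite{GP}. The argument there gives an unspecified constant, as ours does, and Remark \ref{Two} shows that the value $2$ cannot be taken literally.

We know of no proof of Theorem \ref{Main} other than the original one. The later work closest in method is that of Germain, Masmoudi and Pausader \cite{GMP} on non-neutral electron flows. It uses the same pair $L^{10/9}$, $L^{10}$, and bounds the normal form through derivatives of its symbol. Guo, Ionescu and Pausader \cite{GIP} treated the full two-fluid system. Ertzbischoff, Jurja and Widmayer \cite{EJW} treated pressureless ions, and we refer to their introduction for concurrent work and for the two-dimensional problem. The proofs in \cite{GIP,EJW} propagate spatially weighted norms, which the $Y$ norm does not control.

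\subsection{Presentation of the method}

Linear waves decay like $t^{-4/3}$. This is too slow for a direct iteration on the quadratic terms, so one removes them by a normal form, following Shatah \cite{Sha}. The price is a division by the phase
\begin{equation}\label{Phi}
\Phi(\xi,\eta)=-p(|\xi|)\pm p(|\xi-\eta|)\pm p(|\eta|),
\end{equation}
which can vanish when one of the three frequencies does. The main work in \cite{GP} is to bound the resulting singular bilinear operators. It consists of a multiplier theorem adapted from Gustafson, Nakanishi and Tsai \cite{GNT}, angular estimates for $\Phi$ and its first two derivatives, fractional Sobolev bounds for the symbol in three frequency regions, and an interpolation argument for the boundary term.

We need none of these steps. On a dyadic block where $|\Phi|\gtrsim\mu$, we have
\begin{equation}\label{Key}
\frac1{i\Phi}=\int_\R K(\mu\tau)e^{-i\tau\Phi}\,d\tau
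\end{equation}
for a fixed rapidly decreasing function $K$. The factor $e^{-i\tau\Phi}$ only shifts time in three linear flows. Hence the normal form is an average of pointwise products of free waves.

The time shifts are long, and the linear flow is unbounded on $L^{10}$. We therefore choose a norm that contains all the shifts from the start. With $S_t=e^{itp(|\nabla|)}$ and $w(t)=(1+t^2)^{-8/15}$, set
\begin{equation}\label{Z}
\|g\|_V=\||\nabla|^{-\frac45}g\|_{W^{k+\frac45,10}},\qquad
\|g\|_Z=\sup_{\sigma\in\R}\frac{\|S_\sigma g\|_V}{w(\sigma)}.
\end{equation}
We show that the profile $f(t)$ of the solution stays small in $Z$. The choice $\sigma=t$ then gives the decay in Theorem \ref{Main}. The factor $|\nabla|^{-4/5}$ is supplied by the linear estimate at no cost, and keeping it removes the interpolation in the boundary term. (In the arXiv version of \cite{GP}, that interpolation is carried out for $k>22/3$.)

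Several ingredients are borrowed. From \cite{GP} we take the overall scheme, the exponent $10$, the use of $\dot H^{-1}$ to compensate for the small divisor, and the statement of Lemma \ref{Phase}, which is a weak form of their bound on $\Phi$. The linear estimate follows the stationary phase arguments of \cite{GPW,GP}. Normal forms for profiles appear in \cite{GMS,GNT}. Formula \eqref{Key} is the familiar device behind Bohr's inequality \cite{Bohr} for functions with a spectral gap. Expanding a function of the phase into time shifts is used by Deng, Ionescu and Pausader \cite{DIP} and in \cite{DIPP}. Norms defined by the decay of the free evolution were used by Cazenave and Weissler \cite{CW}. Our contribution is the observation that \eqref{Key} and \eqref{Z} together close the estimates using only a lower bound for $|\Phi|$. No result of \cite{GP} is assumed.

Section \ref{SecLin} proves the linear estimate, and Section \ref{SecNF} constructs the normal form. The $L^2$-based norms are handled in Section \ref{SecL2} and the bilinear terms in Section \ref{SecBil}. Section \ref{SecEnd} concludes.

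\subsection{Notations and standard tools}

Implicit constants depend only on $b$ and $k$. We write $\jb a=\sqrt{1+|a|^2}$, $L=(1-\Delta)^{-1}$, and
\begin{equation*}
\|g\|_{W^{s,r}}=\|\jb\nabla^sg\|_{L^r},\qquad \|g\|_E=\||\nabla|^{-1}g\|_{H^{2k}}.
\end{equation*}
The operators $p(|\nabla|)$, $q(|\nabla|)$ are abbreviated to $p$, $q$. An operator is \emph{admissible} if it is a product of constants, Riesz transforms, $q^{\pm1}$ and $L$. By Mikhlin's theorem such operators are bounded on $L^r$ for $1<r<\infty$. The same theorem and the Sobolev embedding give $\|g\|_{W^{k,10}}\lesssim\|g\|_V\lesssim\|g\|_{H^{k+6/5}}$.

The weight $w(t)=\jb t^{-16/15}$ is integrable, and one of $|s|$, $|\sigma-s|$ is at least $|\sigma|/2$. Therefore
\begin{equation}\label{w}
\min\{w(s),w(\sigma-s)\}\lesssim w(\sigma),\qquad w*w\lesssim w.
\end{equation}

For $N\in2^{\mathbb Z}$, let $P_N$ be the usual Littlewood-Paley projection, with a real radial symbol supported in $N/2\le|\xi|\le2N$. On its range, $|\nabla|^s$ and $\jb\nabla^s$ multiply Lebesgue norms by factors comparable to $N^s$ and $\jb N^s$. Bernstein's inequality states that $\|P_Ng\|_{L^a}\lesssim N^{3/r-3/a}\|P_Ng\|_{L^r}$ for $1\le r\le a\le\infty$. The square function theorem gives
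\begin{equation}\label{LP}
\|g\|_{L^{10}}^2\lesssim\sum_N\|P_Ng\|_{L^{10}}^2,\qquad
\sum_N\|P_Ng\|_{L^{10/9}}^2\lesssim\|g\|_{L^{10/9}}^2.
\end{equation}

We use the Kato-Ponce inequalities \cite{KP,GO} in the following form, where $\Lambda=\jb\nabla^{2k}$ and $(r,a)$ is $(2,\infty)$ or $(\frac{10}9,\frac52)$:
\begin{align}
\|ug\|_{W^{2k,r}}&\lesssim\|u\|_{H^{2k}}\|g\|_{L^a}+\|u\|_{L^a}\|g\|_{H^{2k}},\label{Leib}\\
\|\Lambda(ug)-u\Lambda g\|_{L^2}&\lesssim\|\nabla u\|_{L^\infty}\|g\|_{H^{2k-1}}+\|u\|_{H^{2k}}\|g\|_{L^\infty}.\label{Comm}
\end{align}
If $F$ is analytic near $0$, $F(0)=F'(0)=0$ and $\|u\|_{L^\infty}$ is small, then \eqref{Leib} applied to the power series gives
\begin{equation}\label{Moser}
\|F(u)\|_{H^{2k}}\lesssim\|u\|_{L^\infty}\|u\|_{H^{2k}}.
\end{equation}
Finally, van der Corput's lemma \cite[Ch.~VIII]{Ste} states that if $\psi$ is real and $|\psi^{(j)}|\ge\lambda$ on an interval $J$, with $j=2$ or $3$, then
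\begin{equation}\label{vdC}
\Big|\int_Je^{i\psi(r)}a(r)\,dr\Big|\lesssim\lambda^{-1/j}\big(\|a\|_{L^\infty}+\|a'\|_{L^1}\big).
\end{equation}

\section{Decay of Linear Waves}\label{SecLin}

This section is devoted to the only dispersive estimate that we need.

\begin{proposition}\label{Lin}
For all $t\in\R$,
\begin{equation}\label{LinEst}
\|S_tg\|_V\lesssim w(t)\|g\|_{W^{k+\frac{12}5,\frac{10}9}}.
\end{equation}
\end{proposition}

\begin{proof}
Differentiation gives
\begin{equation*}
p'(r)=\frac{1+b\jb r^{-4}}{q(r)},\qquad
p''(r)=\frac{br(r^4-2r^2-3-3b)}{q(r)^3\jb r^8}.
\end{equation*}
Thus $p'\ge2c$ for some $c>0$, and $|p^{(j)}(r)|\lesssim r^{1-j}$ for $j=2,3$. On $[0,\infty)$ the function $p''$ has exactly two zeros, both simple, and $p'''(r)\sim-3br^{-4}$ at infinity. So $[0,\infty)$ is a union of five intervals, on each of which
\begin{equation}\label{Curv}
\text{either}\quad|p'''(r)|\gtrsim\jb r^{-4}\quad\text{or}\quad|p''(r)|\gtrsim1.
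\end{equation}

Fix $\chi\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/2,2]$. The kernel of $S_t\chi(|\nabla|/N)$ is a constant multiple of
\begin{equation*}
I=\int_0^\infty e^{itp(r)}\frac{\sin(r|x|)}{r|x|}\chi(r/N)r^2\,dr.
\end{equation*}
We claim that
\begin{equation}\label{Kernel}
|I|\lesssim N\jb N^2\jb t^{-4/3}.
\end{equation}
The trivial bound $|I|\lesssim N^3$ covers $|t|\le1$, so let $|t|\ge1$.

If $|x|\le c|t|$, write $\frac{\sin(r|x|)}{r|x|}=\frac12\int_{-1}^1e^{iry|x|}dy$. The $r$-derivative of $tp(r)+ry|x|$ has size at least $c|t|$, so two integrations by parts give $|I|\lesssim N^3(N|t|)^{-2}$. Together with the trivial bound, this yields $|I|\lesssim N^3(N|t|)^{-4/3}$, which implies \eqref{Kernel}.

If $|x|\ge c|t|$, expand the sine and apply \eqref{vdC} on each of the intervals in \eqref{Curv}:
\begin{equation*}
|I|\lesssim\frac1{|t|}\sum_\pm\Big|\int_0^\infty e^{i(tp(r)\pm r|x|)}r\chi(r/N)\,dr\Big|
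\lesssim\frac N{|t|}\Big(\frac{\jb N^{4/3}}{|t|^{1/3}}+\frac1{|t|^{1/2}}\Big).
\end{equation*}
This proves \eqref{Kernel}. Interpolating with the $L^2$ bound, we get
\begin{equation*}
\|S_tP_Ng\|_{L^{10}}\lesssim N^{4/5}\jb N^{8/5}w(t)\|P_Ng\|_{L^{10/9}}.
\end{equation*}
Multiply by $N^{-4/5}\jb N^{k+4/5}$, square, and sum with \eqref{LP}.
\end{proof}

\section{Normal form by time averaging}\label{SecNF}

In this section we derive the equation for the profile, and then integrate its quadratic part by parts in time.

\subsection{Local solutions and their profiles}

The Poisson equation can be written
\begin{equation*}
\phi=L\rho+h,\qquad h=-L(e^\phi-1-\phi).
\end{equation*}
For $\rho$ small in the algebra $H^{2k}$, the contraction principle gives a unique small solution $\phi\in H^{2k}$. The map $\rho\mapsto\phi$ is Lipschitz from $H^s$ to $H^{s+2}$ on this small ball, for $s=0$ and $s=2k$. Since $L$ is convolution with a probability density, $\|\phi\|_{L^\infty}\le\|\rho\|_{L^\infty}+C\|\phi\|_{L^\infty}^2$. With \eqref{Moser} we conclude that
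\begin{equation}\label{Ell}
\|\phi\|_{H^{2k}}\lesssim\|\rho\|_{H^{2k}},\quad
\|\phi\|_{L^\infty}\lesssim\|\rho\|_{L^\infty},\quad
\|h\|_{H^{2k+2}}\lesssim\|\rho\|_{L^\infty}\|\rho\|_{H^{2k}}.
\end{equation}

In the unknowns $(\log(1+\rho),v)$, system \eqref{EP} is symmetric hyperbolic with the Lipschitz source term $-b\nabla\phi$. The classical local theory (Kato \cite{Kat}; see \cite[Ch.~5]{Tay} for fractional orders) provides $T_0>0$ such that all sufficiently small data in $H^{2k}$ have a unique solution in $C([0,T_0];H^{2k})\cap C^1([0,T_0];H^{2k-1})$. The vorticity solves $\partial_t\omega+\curl(\omega\times v)=0$, so it remains zero.

From now on, $U=(\rho,v)$ is a solution on an interval $[0,T]$, small in $H^{2k}$, with data as in Theorem \ref{Main}. Define
\begin{equation*}
\alpha=q\rho+i|\nabla|^{-1}\dv v,\qquad f(t)=S_{-t}\alpha(t).
\end{equation*}
Since $\curl v=0$, we recover $U$ through admissible operators:
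\begin{equation}\label{Recover}
\rho=q^{-1}\operatorname{Re}\alpha,\qquad v=-\nabla|\nabla|^{-1}\operatorname{Im}\alpha.
\end{equation}
Using $q^2=1+bL$ and $v\cdot\nabla v=\nabla|v|^2/2$, we find
\begin{equation}\label{Alpha}
S_t\partial_tf=(\partial_t-ip)\alpha=-q\dv(\rho v)+i|\nabla|\Big(\frac{|v|^2}2+\log(1+\rho)-\rho+bh\Big).
\end{equation}
Define $F$ and $G$ by $xF(x)=\log(1+x)-x+x^2/2$ and $xG(x)=e^x-1-x-x^2/2$. Both vanish to second order at $0$. Because $\phi^2=(L\rho)^2+(\phi+L\rho)h$, the right side of \eqref{Alpha} equals $|\nabla|(\mathcal Q+\mathcal C)$, where
\begin{equation*}
\begin{split}
\mathcal Q&=-q|\nabla|^{-1}\dv(\rho v)+\tfrac i2\big(|v|^2-\rho^2-bL[(L\rho)^2]\big),\\
\mathcal C&=i\rho F(\rho)-ibL\big[\tfrac12(\phi+L\rho)h+\phi G(\phi)\big].
\end{split}
\end{equation*}

\begin{lemma}\label{Non}
We have $f\in C^1([0,T];E)\cap C([0,T];Z)$ and, for all $\sigma\in\R$,
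\begin{align}
\|\partial_tf\|_E&\lesssim\|U\|_{L^\infty}\|U\|_{H^{2k}},\label{dtf}\\
\|S_\sigma|\nabla|\mathcal C\|_V&\lesssim w(\sigma)\|U\|_{L^\infty}\|U\|_{H^{2k}}^2.\label{Cubic}
\end{align}
\end{lemma}

\begin{proof}
Apply $|\nabla|^{-1}$ to \eqref{Alpha}. The result is continuous in time with values in $H^{2k}$, and \eqref{Leib}, \eqref{Moser}, \eqref{Ell} give \eqref{dtf}. As $f(0)\in E$, we get $f\in C^1([0,T];E)$.

Since $k+\frac{17}5\le2k$, \eqref{LinEst} and \eqref{Leib} show that for admissible $A$,
\begin{equation}\label{Crude}
\|S_\sigma|\nabla|A(ug)\|_V\lesssim w(\sigma)\|ug\|_{W^{2k,10/9}}\lesssim w(\sigma)\|u\|_{H^{2k}}\|g\|_{H^{2k}}.
\end{equation}
Each of $F(\rho)$, $h$, $G(\phi)$ has $H^{2k}$ norm $\lesssim\|U\|_{L^\infty}\|U\|_{H^{2k}}$, so \eqref{Cubic} follows. Applied to $\mathcal Q$ as well, \eqref{Crude} gives $\|S_\sigma\partial_tf(t)\|_V\lesssim w(\sigma-t)\le C_Tw(\sigma)$. Since $f(0)\in Z$ by \eqref{LinEst}, $f$ is Lipschitz on $[0,T]$ with values in $Z$.
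\end{proof}

Write $u^+=u$ and $u^-=\bar u$. By \eqref{Recover},
\begin{equation}\label{Duhamel}
f(t)=f(0)+\sum\int_0^tQ_s[f(s),f(s)]\,ds+\int_0^tS_{-s}|\nabla|\mathcal C(s)\,ds,
\end{equation}
where the sum runs over finitely many real-bilinear operators of the form
\begin{equation*}
Q_s[g_1,g_2]=S_{-s}|\nabla|A_0\big(A_1(S_sg_1)^\pm\cdot A_2(S_sg_2)^\pm\big),\qquad s\in\R.
\end{equation*}
Here $A_0,A_1,A_2$ are admissible and the two signs are independent. We fix one such operator. The signs will play no role.

\subsection{The transformation}

For a dyadic triple $\bN=(N_0,N_1,N_2)$, let
\begin{equation*}
Q_s^\bN[g_1,g_2]=P_{N_0}Q_s[P_{N_1}g_1,P_{N_2}g_2].
\end{equation*}
This vanishes unless the two largest $N_j$ are within a factor $8$ of each other, and we only consider such triples. Put
\begin{equation*}
m=\min_jN_j,\qquad M=\max_jN_j,\qquad\mu=\frac{mM^2}{\jb m^2\jb M^2}\le1.
\end{equation*}

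\begin{lemma}\label{Phase}
There is $c_0>0$ such that $|\Phi(\xi,\eta)|\ge c_0\mu$, for all signs in \eqref{Phi}, whenever $|\xi|$, $|\xi-\eta|$, $|\eta|$ are within a factor $2$ of $N_0$, $N_1$, $N_2$ respectively.
\end{lemma}

\begin{proof}
Order the three lengths as $x\ge y\ge z$, so that $x\le y+z$. Since $p$ increases and $q$ decreases,
\begin{equation*}
\begin{split}
|\Phi|&\ge p(y)+p(z)-p(x)\ge p(y)+p(z)-p(y+z)\ge z\big(q(z)-q(y+z)\big)\\
&\ge z\,\frac{q(z)^2-q(y+z)^2}{2q(0)}=\frac b{2q(0)}\,\frac{zy(y+2z)}{\jb z^2\jb{y+z}^2}.
\end{split}
\end{equation*}
It remains to note that $z\simeq m$ and $y\simeq M$.
\end{proof}

Choose a real Schwartz function $\theta$ on $\R$ such that $\hat\theta(\lambda)=\int e^{-i\tau\lambda}\theta(\tau)d\tau$ is supported in $(-c_0,c_0)$ and $\hat\theta(0)=1$. Let
\begin{equation*}
K(\tau)=\mathbf 1_{\tau>0}-\int_{-\infty}^\tau\theta(\tau')\,d\tau'.
\end{equation*}
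Then $K$ is bounded and rapidly decreasing, and $i\lambda\hat K(\lambda)=1-\hat\theta(\lambda)$. Hence \eqref{Key} holds when $|\Phi|\ge c_0\mu$. Our normal form is
\begin{equation}\label{B}
B_s^\bN[g_1,g_2]=\int_\R K(\mu\tau)\,Q_{s-\tau}^\bN[g_1,g_2]\,d\tau.
\end{equation}
Since all frequencies are bounded, $Q_s^\bN$ and $B_s^\bN$ are bounded from $L^2\times L^2$ to $L^2$ and depend smoothly on $s$.

For fixed $g_1,g_2\in L^2$, the Fourier transform of $Q_s^\bN[g_1,g_2]$ is $\int e^{is\Phi}\Gamma(\xi,\eta)d\eta$. Here $\Gamma$ is integrable, independent of $s$, and supported where Lemma \ref{Phase} applies. By \eqref{Key}, passing to $B_s^\bN$ divides $\Gamma$ by $i\Phi$. Thus $\partial_sB_s^\bN=Q_s^\bN$, and the product rule gives
\begin{equation}\label{NF}
\int_0^tQ_s^\bN[f,f]\,ds=\Big[B_s^\bN[f,f]\Big]_{s=0}^{s=t}-\int_0^t\big(B_s^\bN[\partial_sf,f]+B_s^\bN[f,\partial_sf]\big)ds,
\end{equation}
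where $f$ stands for $f(s)$. Only the linear flows are shifted in \eqref{B}, so no value of $f$ outside $[0,T]$ is used.

\section{The $L^2$-based norms}\label{SecL2}

We now make the bootstrap assumption that, for a small $\delta$,
\begin{equation}\label{Boot}
\mathcal M(t):=\|f(t)\|_{H^{2k}}+\|f(t)\|_E+\|f(t)\|_Z\le\delta\qquad\text{on }[0,T].
\end{equation}
By \eqref{Recover} and the choice $\sigma=t$ in \eqref{Z},
\begin{equation}\label{XfromM}
\||\nabla|^{-1}U(t)\|_{H^{2k+1}}+w(t)^{-1}\|U(t)\|_{W^{k,10}}\lesssim\mathcal M(t).
\end{equation}
The Sobolev embedding and \eqref{dtf} then give
\begin{equation}\label{Decay}
\|U(t)\|_{W^{1,\infty}}\lesssim\delta w(t),\qquad\|\partial_tf(t)\|_E\lesssim\delta^2w(t).
\end{equation}

\begin{proposition}\label{L2}
Under \eqref{Boot}, $\|f(t)\|_{H^{2k}}+\|f(t)\|_E\lesssim\varepsilon+\delta^2$ on $[0,T]$.
\end{proposition}

\begin{proof}
The bound in $E$ follows by integrating \eqref{Decay}. The bound in $H^{2k}$ is the usual energy estimate. Let $n=1+\rho$, $\tilde\rho=\Lambda\rho$, $\tilde v=\Lambda v$ and $\Pi=n^{-1}\tilde\rho+bL\tilde\rho$. Applying $\Lambda$ to \eqref{EP} and using \eqref{Comm} and \eqref{Ell}, we get
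\begin{equation*}
\partial_t\tilde\rho+v\cdot\nabla\tilde\rho+\dv(n\tilde v)=R_1,\qquad
\partial_t\tilde v+v\cdot\nabla\tilde v+\nabla\Pi=R_2,
\end{equation*}
with $\|R_j\|_{L^2}\lesssim\|U\|_{W^{1,\infty}}\|U\|_{H^{2k}}$. Consider
\begin{equation*}
\mathcal E=\int\big(n^{-1}\tilde\rho^2+b\tilde\rho L\tilde\rho+n|\tilde v|^2\big)dx\simeq\|U\|_{H^{2k}}^2\simeq\|f\|_{H^{2k}}^2.
\end{equation*}
Pair the first equation with $\Pi$ and the second with $n\tilde v$. As usual, Friedrichs mollifiers justify the computation. The terms $\int\Pi\dv(n\tilde v)$ and $\int n\tilde v\cdot\nabla\Pi$ cancel. The transport terms add up to
\begin{equation*}
-\int\Big(\tfrac12\dv(v/n)\tilde\rho^2+b\tilde\rho\dv(vL\tilde\rho)+\tfrac12\dv(nv)|\tilde v|^2\Big)dx=O\big(\|U\|_{W^{1,\infty}}\mathcal E\big).
\end{equation*}
Since also $\|\partial_tn\|_{L^\infty}\lesssim\|U\|_{W^{1,\infty}}$, we obtain $\mathcal E'\lesssim\delta w(t)\mathcal E$. Gronwall's lemma gives $\mathcal E(t)\lesssim\varepsilon^2$.
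\end{proof}

\section{Bilinear Estimates}\label{SecBil}

In this section we bound the normal form \eqref{B}. Let $\kappa_\bN=m^{1/10}\jb M^{-3/5}$. Each pair $(m,M)$ comes from a bounded number of triples, so
\begin{equation}\label{Sum}
\sum_\bN\kappa_\bN\lesssim\sum_MM^{1/10}\jb M^{-3/5}<\infty.
\end{equation}

\begin{proposition}\label{Bil}
For all $s,\sigma\in\R$,
\begin{align}
\|S_\sigma B_s^\bN[g_1,g_2]\|_V&\lesssim\kappa_\bN\,w(\sigma-s)\|g_1\|_E\|g_2\|_E,\label{B1}\\
\|B_s^\bN[g,g]\|_Z&\lesssim\kappa_\bN\big(\|g\|_E+\|g\|_Z\big)^2.\label{B2}
\end{align}
\end{proposition}

We first estimate a single product in two ways. One uses the decay of the outer linear flow, and the other uses the decay of one factor.

\begin{lemma}\label{Prod}
For all $s,\sigma\in\R$,
\begin{align}
\|S_\sigma Q_s^\bN[g_1,g_2]\|_V&\lesssim\kappa_\bN\,\mu^{16/15}\,w(\sigma-s)\|g_1\|_E\|g_2\|_E,\label{Q1}\\
\|S_\sigma Q_s^\bN[g,g]\|_V&\lesssim\kappa_\bN\,\mu\,w(s)\|g\|_Z\|g\|_E.\label{Q2}
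\end{align}
\end{lemma}

\begin{proof}
The two inputs play the same role, so assume $N_1\le N_2$. Then
\begin{equation}\label{Sizes}
N_2\simeq M,\qquad N_0N_1\simeq mM,\qquad N_0N_1N_2\simeq\mu\jb m^2\jb M^2.
\end{equation}
With $u_j=A_j(S_sP_{N_j}g_j)^\pm$, we have
\begin{equation*}
S_\sigma Q_s^\bN[g_1,g_2]=S_{\sigma-s}|\nabla|A_0P_{N_0}(u_1u_2),\qquad
\|u_j\|_{L^2}\lesssim N_j\jb{N_j}^{-2k}\|g_j\|_E.
\end{equation*}

For \eqref{Q1}, observe that
\begin{equation*}
\|P_{N_0}(u_1u_2)\|_{L^{10/9}}\lesssim m^{3/10}\|u_1\|_{L^2}\|u_2\|_{L^2}.
\end{equation*}
This follows from H\"older's inequality and Bernstein's inequality, applied from $L^1$ to $L^{10/9}$ if $m=N_0$, and to $u_1$ from $L^2$ to $L^{5/2}$ if $m=N_1$. By \eqref{LinEst} and \eqref{Sizes}, the left side of \eqref{Q1} is therefore bounded by $w(\sigma-s)\|g_1\|_E\|g_2\|_E$ times
\begin{equation*}
N_0N_1N_2\,m^{\frac3{10}}\,\frac{\jb{N_0}^{k+\frac{12}5}}{\jb{N_1}^{2k}\jb{N_2}^{2k}}
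\lesssim\mu\,m^{\frac3{10}}\jb m^{2-2k}\jb M^{\frac{22}5-k}.
\end{equation*}
Now $\mu\ge m^3\jb m^{-4}$, so $m^{3/10}\le m^{1/10}\mu^{1/15}\jb m^{4/15}$. As $k\ge5$, \eqref{Q1} follows.

For \eqref{Q2}, take $g_1=g_2=g$. Bernstein's inequality and \eqref{Z} give
\begin{equation*}
\|u_1\|_{L^\infty}\lesssim N_1^{\frac3{10}}\|P_{N_1}S_sg\|_{L^{10}}\lesssim N_1^{\frac{11}{10}}\jb{N_1}^{-k-\frac45}w(s)\|g\|_Z.
\end{equation*}
Bernstein's inequality from $L^2$ to $L^{10}$ and the unitarity of $S_{\sigma-s}$ give
\begin{equation*}
\|S_\sigma Q_s^\bN[g,g]\|_V\lesssim N_0^{\frac65-\frac45}\jb{N_0}^{k+\frac45}N_0\|u_1\|_{L^\infty}\|u_2\|_{L^2}.
\end{equation*}
By \eqref{Sizes}, $N_0^{2/5}N_1^{1/10}\lesssim m^{1/10}M^{2/5}$. So the left side of \eqref{Q2} is bounded by $w(s)\|g\|_Z\|g\|_E$ times
\begin{equation*}
N_0N_1N_2\,\frac{N_0^{\frac25}N_1^{\frac1{10}}\jb{N_0}^{k+\frac45}}{\jb{N_1}^{k+\frac45}\jb{N_2}^{2k}}
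\lesssim\mu\,m^{\frac1{10}}\jb m^{\frac65-k}\jb M^{\frac{16}5-k}\le\kappa_\bN\,\mu.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{Bil}]
Since $\mu\le1$, we have $|K(\mu\tau)|\lesssim w(\mu\tau)\le\mu^{-16/15}w(\tau)$. Inserting this and \eqref{Q1} into \eqref{B}, we get
\begin{equation*}
\|S_\sigma B_s^\bN[g_1,g_2]\|_V\lesssim\kappa_\bN\|g_1\|_E\|g_2\|_E\int_\R w(\tau)w(\sigma-s+\tau)\,d\tau,
\end{equation*}
and \eqref{B1} follows from \eqref{w}.

Next take the smaller of the bounds \eqref{Q1} and \eqref{Q2}. By \eqref{w} and $\mu\le1$,
\begin{equation*}
\sup_{s\in\R}\|Q_s^\bN[g,g]\|_Z\lesssim\kappa_\bN\,\mu\big(\|g\|_E+\|g\|_Z\big)^2.
\end{equation*}
As $\int|K(\mu\tau)|d\tau\lesssim\mu^{-1}$, this gives \eqref{B2}.
\end{proof}

\section{The Decay Bound and conclusion}\label{SecEnd}

\subsection{Estimating the $Z$ norm}

It remains to improve the last term in \eqref{Boot}.

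\begin{proposition}\label{Zprop}
Under \eqref{Boot}, $\|f(t)\|_Z\lesssim\varepsilon+\delta^2$ on $[0,T]$.
\end{proposition}

\begin{proof}
We estimate the terms of \eqref{Duhamel}. Proposition \ref{Lin} gives $\|f(0)\|_Z\lesssim\varepsilon$. By \eqref{Cubic}, \eqref{Decay} and \eqref{w},
\begin{equation*}
\Big\|S_\sigma\int_0^tS_{-s}|\nabla|\mathcal C(s)\,ds\Big\|_V\lesssim\delta^3\int_0^tw(\sigma-s)w(s)\,ds\lesssim\delta^3w(\sigma).
\end{equation*}

Each quadratic term is the sum over $\bN$ of the expressions \eqref{NF}. The series converges in $H^{2k-1}\subset V$, because $H^{2k}$ is an algebra. By \eqref{B2}, the two boundary terms in \eqref{NF} have $Z$ norm $\lesssim\kappa_\bN\delta^2$. By \eqref{B1} and \eqref{Decay},
\begin{equation*}
\Big\|S_\sigma\int_0^tB_s^\bN[\partial_sf,f]\,ds\Big\|_V\lesssim\kappa_\bN\delta^3\int_0^tw(\sigma-s)w(s)\,ds\lesssim\kappa_\bN\delta^3w(\sigma),
\end{equation*}
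and the same holds for $B_s^\bN[f,\partial_sf]$. We sum over $\bN$ using \eqref{Sum}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{Main}]
By Propositions \ref{Lin}, \ref{L2} and \ref{Zprop}, there are $C_1$ and $\delta_1>0$, independent of $T$, such that $\mathcal M(0)\le C_1\varepsilon$, and such that \eqref{Boot} with $\delta\le\delta_1$ implies
\begin{equation*}
\mathcal M(t)\le C_1(\varepsilon+\delta^2)\qquad\text{on }[0,T].
\end{equation*}
Take $\delta=3C_1\varepsilon$, with $\varepsilon_0$ so small that $\delta\le\delta_1$ and $\delta^2\le\varepsilon$. Then the bound $\mathcal M\le3C_1\varepsilon$ on $[0,T]$ improves to $\mathcal M\le2C_1\varepsilon$. Since $\mathcal M$ is continuous by Lemma \ref{Non}, the improved bound holds as long as the solution exists. In particular the solution stays small in $H^{2k}$, and the local theory extends it uniquely to all $t\ge0$. Now \eqref{XfromM} gives \eqref{MainBound}, and the embedding $W^{k,10}\subset L^\infty$ gives the uniform decay.
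\end{proof}

\begin{remark}\label{Two}
The constant in \eqref{MainBound} cannot be $2$, for any $0<\varepsilon\le\varepsilon_0$. Fix a real Schwartz function $\psi\ne0$ with $\hat\psi$ supported in a small ball about $0$. Take $v_0=0$ and $\rho_0=a\cos(Nx_1)\psi(x)$, with $a$ chosen so that $\|\rho_0\|_Y=\varepsilon$, and let $N\to\infty$. Since $k+\frac{12}5<2k-2$,
\begin{equation*}
\|\rho\|_X\ge\||\nabla|^{-1}\rho_0\|_{H^{2k+1}}=\varepsilon\big(1-o(N^{-2})\big).
\end{equation*}
The linearized velocity has Fourier transform of modulus $q|\sin(tp)||\hat\rho_0|$. At time $t=\pi/(2p(N))$, we have $q\sin(tp)\ge1+b/(4N^2)$ on the support of $\hat\rho_0$, provided the ball is small enough. The nonlinear correction on this support is negligible. Indeed, \eqref{dtf} gives $\|\partial_tf\|_E\lesssim\|f\|_{H^2}$, so by Gronwall's lemma $\|f(t)-f(0)\|_E\lesssim\|f(0)\|_{H^2}\lesssim\varepsilon N^{2-2k}$ for $t\le1$. Hence, for large $N$,
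\begin{equation*}
\|\rho\|_X+\|v\|_X\ge\varepsilon\Big(2+\frac b{4N^2}-o(N^{-2})\Big)>2\varepsilon.
\end{equation*}
\end{remark}

\end{document}
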